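\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title[Sieve weights and the form factor]{Averaged correlations of sieve weights and the form factor beyond $\alpha=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We estimate correlations of Selberg's sieve weights on average over the shift, and apply the results to Montgomery's form factor $F_T(\alpha)$. Under the hypothesis on primes in progressions with which Walker improved the Goldston--Gonek--\"Ozl\"uk--Snyder bound $\frac32-\alpha$ for $\alpha<\frac{95}{94}$, we improve both bounds on the whole interval $1<\alpha<\frac32$, reaching $3-2\alpha$ for $\alpha\ge\frac43$. We show that the bound $\frac32-\alpha$, previously known on GRH, needs only RH. Finally, with the hypothesis at level close to $1$, we prove that the mean of $|F_T(\alpha)-1|$ over $[1,1+\delta]$ is $O(\delta^{1/2}\log^4(1/\delta))$.
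\end{abstract}
\maketitle

\section{Introduction}

Let $c_q$ be the Ramanujan sum. The weights of the Selberg sieve may be written as
\begin{equation}\label{eq:weights}
\lambda_z(n)=\sum_{q\le z}\frac{\mu(q)}{\varphi(q)}c_q(n)=\sum_{d\mid n}\rho_d,\qquad
\rho_d=\frac{d\mu(d)}{\varphi(d)}\sum_{\substack{l\le z/d\\(l,d)=1}}\frac{\mu^2(l)}{\varphi(l)}.
\end{equation}
They have served as a model for $\Lambda(n)$ since the work of Heath-Brown \cite{HB85} and Goldston \cite{Go95}. We put $\lambda_{y,z}=\lambda_z-\lambda_y$, so that $\lambda_{0,z}=\lambda_z$.

Walker \cite{Wa21} evaluated $\sum_{n\le X}\lambda_z(n)\lambda_z(n+k)$ for each $k\ne0$, with $z$ as large as $X^{27/53-\eps}$. For the zeros of $\zeta(s)$ only a certain average over $k$ matters, and we shall study this average directly. Throughout, $T$ is large and
\[
L=\log T,\qquad X=T^\alpha,\qquad h=X/T,\qquad 1\le\alpha\le\tfrac32.
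\]
Fix $\Psi\in C_c^\infty(0,2)$ with $0\le\Psi\le1$, and let $K(x)=\int\Psi(t)e^{itx}\,dt$. For a weight $U$ on $(0,\infty)$ define
\[
\cC_U(a,b)=\sum_{m\ge1}\frac{a(m)}{m}U\Big(\frac mX\Big)\sum_{k\in\mathbb Z}b(m+k)K\Big(\frac{Tk}m\Big).
\]
The expected main term is
\[
\cM_U(y,z)=\sum_{y<q\le z}\frac{\mu^2(q)}{\varphi(q)^2}\cM_U(q),\qquad
\cM_U(q)=\int_0^\infty U\Big(\frac xX\Big)\sum_{k\in\mathbb Z}c_q(k)K\Big(\frac{Tk}x\Big)\frac{dx}x.
\]
Some of our results use the same hypothesis as \cite{Wa21}. It is Montgomery's conjecture on primes in progressions, as corrected by Friedlander--Granville \cite{FG89}. The case $q=1$ is the Riemann Hypothesis (RH).

\begin{Conjecture}[$AP(\theta)$, for $0<\theta\le1$]
For all $q<x^\theta$ and all $a$,
\[
\psi(x;q,a)=1_{(a,q)=1}\frac{x}{\varphi(q)}+O_{\eps,\theta}(x^{1/2+\eps}q^{-1/2}).
\]
\end{Conjecture}

In the next two results $\eta>0$ and $U\in C_c^\infty(0,\infty)$ are fixed.

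\begin{Proposition}\label{prop:cross}
We have $\cC_U(\Lambda,\lambda_{y,z})=\cM_U(y,z)+o(1)$ in each of these cases:
\begin{enumerate}
\item[(i)] RH holds and $y=hT^\eta\le z\le T^{1/2-\eta}$;
\item[(ii)] $AP(\theta)$ holds, $y=0$ and $1\le z\le T^{-\eta}\min(X^\theta,T/h)$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop:self}
We have $\cC_U(\lambda_{y,z},\lambda_{y,z})=\cM_U(y,z)+o(1)$ in each of these cases:
\begin{enumerate}
\item[(i)] $0\le y\le z\le X^{1/2}T^{-\eta}$;
\item[(ii)] RH holds, $y=0$ and $1\le z\le T^{4/7-\eta}$.
\end{enumerate}
\end{Proposition}

In Proposition \ref{prop:cross}(i) the large sieve takes the place of GRH, as in the work of Conrey--Ghosh--Gonek \cite{CGG98} and Bui--Heath-Brown \cite{BHB13} on simple zeros. Xu \cite{Xu26} has recently used that method for mixed moments involving prime sums shorter than $T$. Our sums are longer than $T$, so characters of small conductor have to be controlled with a power saving. We obtain one by discarding the moduli $q\le hT^\eta$, which contribute little to the main term. Proposition \ref{prop:self}(i) rests on the spacing of Farey fractions, in the spirit of the circle method approach to variances \cite{HS17}. Part (ii) adapts Conrey's treatment \cite{Co89} of mollifiers of length $T^{4/7}$.

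Our third estimate concerns what is left of $\Lambda$ once a very long divisor sum has been removed, as in Bombieri's asymptotic sieve \cite{Bo75}. Fix real functions $\Phi_0,\Phi_1$ in the Gevrey class of order $3/2$, supported on $[-1,11]$ and $[-2,4]$ respectively, with $\Phi_0(u)=u$ on $[0,10]$ and $\Phi_1=1$ on $[-1,3]$. For $0<\delta\le1/100$ put $\ell=\delta L$ and
\begin{equation}\label{eq:flat}
\Lambda^\flat(n)=\ell\sum_{dm=n}\mu(d)\Phi_0\Big(\frac{\log m}{\ell}\Big),\qquad
\omega(n)=\Phi_1\Big(\frac{\log(n/T)}{\ell}\Big),\qquad
\mathcal R(t)=\sum_n\frac{\omega(n)\Lambda^\flat(n)}{n^{1/2+it}}.
\end{equation}

\begin{Proposition}\label{prop:flat}
Assume RH. For $T\ge T_0(\delta)$ we have, with an absolute implied constant,
\[
\frac1T\int_{\sqrt T}^{3T}|\mathcal R(t)|^2\,dt\ll\delta^2L^2\log^8(1/\delta).
\]
\end{Proposition}

We now turn to the applications. Assume RH, let $\gamma,\gamma'$ run over the ordinates of the zeros of $\zeta(s)$, and put
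\[
F_T(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}.
\]
It is known that $F_T(\alpha)\to\alpha$ for $0<\alpha\le1$ \cite{Mo73,GM87}, and Montgomery conjectured that $F_T(\alpha)\to1$ for $\alpha\ge1$. Beyond $\alpha=1$ one has the trivial bound $F_T(\alpha)\ge0$ and the following two results.

\begin{Theorem}[Goldston--Gonek--\"Ozl\"uk--Snyder \cite{GGOS00}]\label{thm:GGOS}
Assume GRH for Dirichlet $L$-functions. Then $F_T(\alpha)\ge\frac32-\alpha-\eps$ for $1\le\alpha\le\frac32-\eps$ and $T\ge T_0(\eps)$.
\end{Theorem}

\begin{Theorem}[Walker {\cite[Theorem 1.10]{Wa21}}]\label{thm:Walker}
Assume $AP(27/53)$. Then $F_T(\alpha)\ge\frac{127}{53}-\frac{100}{53}\alpha-\eps$ for $1\le\alpha<\frac{95}{94}-\eps$ and $T\ge T_0(\eps)$.
\end{Theorem}

Our main pointwise bound is the following.

\begin{Theorem}\label{thm:main}
Assume $AP(\theta)$. For $\eps>0$, $T\ge T_0(\eps,\theta)$ and $1\le\alpha\le\frac32$,
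\[
F_T(\alpha)\ge\min\Big\{1-(1-\theta)\alpha,\ \max\Big(\frac{11}7-\alpha,\,1-\frac\alpha2\Big),\ 3-2\alpha\Big\}-\eps.
\]
\end{Theorem}

Under the hypothesis of Theorem \ref{thm:Walker} this reads
\[
F_T(\alpha)+\eps\ge
\begin{cases}
1-26\alpha/53,&1\le\alpha\le212/189,\\
11/7-\alpha,&212/189\le\alpha\le8/7,\\
1-\alpha/2,&8/7\le\alpha\le4/3,\\
3-2\alpha,&4/3\le\alpha\le3/2.
\end{cases}
\]
It exceeds Walker's bound by $\frac{74}{53}(\alpha-1)$ on his range, and it exceeds $\frac32-\alpha$ for every $\alpha\in[1,\frac32)$. In \cite[Section 5]{Wa21} the bound $3-2\alpha$ is derived from $AP(1)$ together with a further conjecture on $\lambda_z$. For $\alpha\ge4/3$ we obtain it from $AP(1/2)$ alone.

Under $AP(4/7)$ the bound $11/7-\alpha$ holds down to $\alpha=1$. For comparison, the estimate of Bettin--Chandee \cite{BC18} behind Theorem \ref{thm:Walker} has recently been sharpened in \cite{DRZ26} and \cite{Pa26}. In the analogous twisted second moment problem, with arbitrary coefficients, those papers reach the lengths $T^{14/27}$ and $T^{207/389}$. Both are shorter than the $T^{4/7}$ which the structure of $\rho_d$ allows.

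Next we remove GRH from Theorem \ref{thm:GGOS}.

\begin{Theorem}\label{thm:RH}
Assume RH. For $\eps>0$, $T\ge T_0(\eps)$ and $1\le\alpha\le\frac32$ we have $F_T(\alpha)\ge\frac32-\alpha-\eps$.
\end{Theorem}

All these bounds leave open the possibility that $F_T$ drops abruptly as $\alpha$ passes $1$. Our last result excludes this in mean, and gives an upper bound as well.

\begin{Theorem}\label{thm:cont}
Let $0<\delta\le1/100$ and assume $AP(1-5\delta)$. Then, with an absolute implied constant,
\[
\limsup_{T\to\infty}\frac1\delta\int_1^{1+\delta}|F_T(\alpha)-1|\,d\alpha\ll\delta^{1/2}\log^4(1/\delta).
\]
\end{Theorem}

Thus on $AP(1)$, in this averaged sense, the constant $27/53$ that Theorem \ref{thm:Walker} gives as $\alpha\to1^+$ may be replaced by the conjectured constant $1$, and $1$ is best possible. No hypothesis on prime pairs is used.

The three propositions are proved in Sections \ref{sec:cross}--\ref{sec:flat} and the theorems in Section \ref{sec:appl}. Section \ref{sec:compare} records what remains open.

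\medskip
\noindent\textbf{Notation.} We write $e(x)=e^{2\pi ix}$, and $n\sim N$ for $N\le n<2N$. All estimates are uniform in $\alpha$. In exponents, $\eps$ is arbitrarily small in terms of $\eta$ and $\delta$, and may vary from line to line. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Standard tools are used in the forms given in \cite{IK04}.

\section{Proof of Proposition \ref{prop:cross}}\label{sec:cross}

Since $\int K(x)e(-\xi x)\,dx=2\pi\Psi(2\pi\xi)$, Poisson summation gives, for $H>0$,
\begin{equation}\label{eq:poisson}
\sum_{k\in\mathbb Z}c_q(m+k)K\Big(\frac kH\Big)=2\pi H\sum_{\substack{a\ge1\\(a,q)=1}}e\Big(-\frac{am}q\Big)\Psi\Big(\frac{2\pi aH}q\Big).
\end{equation}
Put $U_{a,q}(x)=U(x/X)\Psi(2\pi ax/qT)$. This vanishes identically unless $a\asymp q/h$, and $U_{a,q}^{(j)}\ll_jX^{-j}$. By \eqref{eq:poisson}, for any sequence $f$,
\begin{equation}\label{eq:dual}
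\cC_U(f,c_q)=\frac{2\pi}T\sum_{(a,q)=1}\sum_mf(m)e\Big(-\frac{am}q\Big)U_{a,q}(m),\qquad
\cM_U(q)=\frac{2\pi}T\sum_{(a,q)=1}\int U_{a,q}(x)\,dx.
\end{equation}

\begin{proof}[Proof of (i)]
Take $f=\Lambda$ in \eqref{eq:dual}, multiply by $\mu(q)/\varphi(q)$ and sum over $y<q\le z$. The terms with $(m,q)>1$ contribute $O(zT^{\eps-1})$. In the others we use
\[
e\Big(-\frac{am}q\Big)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\mathfrak g(\overline\chi)\chi(-am),
\]
where $\mathfrak g$ is the Gauss sum. Write the squarefree number $q$ as $rs$, where $r$ is the conductor of $\chi$. Then $|\mathfrak g(\overline\chi)|=r^{1/2}$. Replacing $\chi(m)$ by the value of the underlying primitive character costs $O(z^{3/2}T^{\eps-1})=o(1)$ in total. The principal character has Gauss sum $\mu(q)$, and RH gives $\sum\Lambda(m)U_{a,q}(m)=\int U_{a,q}+O(X^{1/2+\eps})$. So the principal characters contribute $\cM_U(y,z)+o(1)$.

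Consider the terms with $q\sim Q$ and $1<r\sim R$, where $y\ll Q\le z$ and $R\ll Q$. We may insert a factor $W(ah/Q)$, for a fixed $W\in C_c^\infty(0,\infty)$ which equals $1$ on the relevant range. We separate $a$, $m$ and $q$ by Mellin inversion of $\Psi$, and detect $(a,s)=1$ by M\"obius inversion. There are $O(Q/R)$ values of $s$. Up to a negligible error, these terms are therefore
\begin{equation}\label{eq:chars}
\ll\frac{T^\eps}{TQR^{1/2}}\sup_{\substack{|t|\le T^\eps\\1\ll B\ll Q/h}}\ \sum_{1<r\sim R}\ \sideset{}{^*}\sum_{\chi\bmod r}|S(\chi)P(\chi)|,
\end{equation}
where the star restricts to primitive characters and
\[
S(\chi)=\sum_a\chi(a)a^{it}W(a/B),\qquad P(\chi)=\sum_m\Lambda(m)\chi(m)m^{it}U(m/X).
\]
By Poisson summation $S(\chi)$ is negligible unless $B\ll RT^\eps$. We may thus assume that
\begin{equation}\label{eq:B}
B\ll RT^\eps,\qquad BX\ll QT,\qquad B\ll(QR/h)^{1/2}T^\eps.
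\end{equation}

Apply Vaughan's identity, in which subscripts restrict the support:
\[
\Lambda=\Lambda_{\le y}+\mu_{\le y}*\log-\Lambda_{\le y}*\mu_{\le y}*1+\Lambda_{>y}*\mu_{>y}*1.
\]
Note that $y^3\le yz^2\le X$. Hence $P(\chi)$ splits into $O(T^\eps)$ sums of two kinds, with coefficients $O(T^\eps)$. In a Type I sum one variable is at most $y$ and the other has coefficient $1$ or $\log$. In a Type II sum the variables have sizes $M\le N$, with $M\gg y$ and $MN\asymp X$.

A Type I sum is $O(yR^{1/2}T^\eps)$ by the P\'olya--Vinogradov inequality. The large sieve gives $\sum_r\sum^*_\chi|S(\chi)|\ll R^2B^{1/2}T^\eps$. The contribution to \eqref{eq:chars} is
\[
\ll T^{\eps-1}yQ^{3/2}h^{-1/2}=T^{\eps-1+\eta/2}y^{1/2}Q^{3/2}\ll T^{\eps-3\eta/2}.
\]

In a Type II sum we remove $U$ by Mellin inversion and join $S(\chi)$ to the factor of length $M$. By Cauchy--Schwarz, the large sieve and \eqref{eq:B}, the contribution to \eqref{eq:chars} is
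\[
\ll T^\eps\frac{(BX)^{1/2}(R^2+BM)^{1/2}(R^2+N)^{1/2}}{TQR^{1/2}}
\ll T^\eps\Big(\frac{Q^2}T+\frac NT+\frac{BM}T+\frac hQ\Big)^{1/2}.
\]
Here $Q^2\le T^{1-2\eta}$, $N\ll X/y=T^{1-\eta}$, $BM\ll QX^{1/2}/h\le T^{1-\eta}$ and $h/Q\ll T^{-\eta}$. So \eqref{eq:chars} is $O(T^{\eps-\eta/2})$, and we may sum over $Q$ and $R$.
\end{proof}

\begin{proof}[Proof of (ii)]
The function
\begin{equation}\label{eq:uk}
u_k(x)=x^{-1}U(x/X)K(Tk/x)
\end{equation}
is supported on $x\asymp X$ and satisfies $u_k^{(j)}\ll_{j,A}X^{-1-j}(1+|k|/h)^{-A}$. By $AP(\theta)$ and partial summation,
\begin{align*}
\cC_U(\Lambda,\lambda_z)&=\sum_k\sum_{d\le z}\rho_d\sum_{m\equiv-k\bmod d}\Lambda(m)u_k(m)\\
&=\sum_k\sum_{(d,k)=1}\frac{\rho_d}{\varphi(d)}\int u_k(x)\,dx+O(hz^{1/2}X^{\eps-1/2}).
\end{align*}
The error is $O(T^\eps(hz/T)^{1/2})=o(1)$. The sum over $d$ is the mean of $\lambda_z(m+k)$ over reduced residues $m$ modulo $\lfloor z\rfloor!$. The corresponding mean of $c_q(m+k)$ is $\mu(q)c_q(k)/\varphi(q)$, so the main term is $\cM_U(0,z)$.
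\end{proof}

\section{Proof of Proposition \ref{prop:self}}\label{sec:self}

\begin{proof}[Proof of (i)]
Take $f=c_{q'}$ in \eqref{eq:dual}, with $q,q'\le z$, and open the Ramanujan sum. If $a'/q'\not\equiv a/q\pmod1$, these fractions are at least $z^{-2}\ge T^{2\eta}/X$ apart modulo $1$, and the sum over $m$ is negligible by Poisson summation. Otherwise $q=q'$, and the sum is $\int U_{a,q}$ up to a negligible error. So $\cC_U(c_{q'},c_q)-1_{q=q'}\cM_U(q)$ is negligible, and (i) follows by linearity.
\end{proof}

For (ii) we need the following bound, which is also recorded in \cite[Proposition 2]{BCR17}.

\begin{Theorem}[Deshouillers--Iwaniec {\cite[Lemma 1]{DI84}}]\label{thm:DI}
If $A,B,N,V\ge1$ and $|c(a,n)|\le1$, then
\begin{multline*}
\sum_{v\le V}\sum_{\substack{b\le B\\(b,v)=1}}\Big|\sum_{n\le N}\sum_{\substack{a\le A\\(a,v)=1}}c(a,n)e\Big(n\frac{\overline{ab}}v\Big)\Big|\\
\ll(ABNV)^{1/2+\eps}\Big\{(BV)^{1/2}+(A+N)^{1/4}\big(BV(A+N)(V+A^2)+NA^2B^2\big)^{1/4}\Big\}.
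\end{multline*}
\end{Theorem}

Put $f_r(u)=1_{(u,r)=1}u\mu(u)/\varphi(u)$.

\begin{Lemma}\label{lem:tri}
Let $1\le D_1,D_2\le T^{4/7-\eta}$, $1\le N\le D_1D_2T^{\eps-1}$ and $r\le T$. Let $I\subset[D_1,2D_1)$ be an interval, and let $|\nu_n|,|\beta_v|\le1$. Then
\[
\sum_{n\le N}\sum_{u\in I}\sum_{\substack{v\sim D_2\\(u,v)=1}}\nu_nf_r(u)\beta_ve\Big(\pm n\frac{\overline u}v\Big)\ll D_1D_2T^{\eps-\eta/2}.
\]
\end{Lemma}

\begin{proof}
Write $f=f_r$, $s=f*1$ and $Y=T^{1/7}$. Splitting $f$ and $\mu$ at $Y$ in $f=f*\mu*1$ gives
\begin{equation}\label{eq:vaughan2}
f=f_{\le Y}+s*\mu_{\le Y}-f_{\le Y}*\mu_{\le Y}*1+f_{>Y}*(\mu_{>Y}*1).
\end{equation}
For $j\ge1$ we have $s(p^j)=1$ if $p\mid r$, and $s(p^j)=-1/(p-1)$ otherwise. Hence $\sum_{u\le T}|s(u)|\ll T^\eps$ by Rankin's trick. The first two terms of \eqref{eq:vaughan2} therefore contribute $O(ND_2YT^\eps)=O(D_1D_2T^{\eps-2/7})$.

In the third term write $u=ab$, where $a\le Y^2$ carries the coefficient $f_{\le Y}*\mu_{\le Y}$. Suppose first that $a\le Y$. Completion and Weil's bound show that the sum over $b$ is $\ll T^\eps(n,v)(v^{1/2}+D_1/(av))$. These terms contribute
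\[
\ll T^\eps N(YD_2^{3/2}+D_1)\ll D_1D_2T^{\eps-3\eta/2}.
\]

What remains of \eqref{eq:vaughan2} consists of convolutions $u=ab$ with $a\sim A$, $b\sim B$, $AB\asymp D_1$ and $Y\ll A\ll Y^2$. (In the last term we take $A$ to be the smaller of the two sizes, and use $D_1\le Y^4$.) Remove the condition $ab\in I$ by Perron's formula and apply Theorem \ref{thm:DI}. As $N\ll A$, the result is
\[
\ll T^\eps(D_1D_2N)^{1/2}\Big\{\Big(\frac{D_1D_2}A\Big)^{1/2}+A^{1/4}\big(D_1D_2(D_2+A^2)+ND_1^2\big)^{1/4}\Big\}.
\]
The expression in braces is $O(T^{1/2-\eta/2})$, and $(D_1D_2N)^{1/2}\le D_1D_2T^{\eps-1/2}$.
\end{proof}

\begin{proof}[Proof of (ii)]
With $u_k$ as in \eqref{eq:uk},
\[
\cC_U(\lambda_z,\lambda_z)=\sum_k\sum_m\lambda_z(m)\lambda_z(m+k)u_k(m).
\]
For $k=0$ we use \cite[Proposition 1.3]{Wa21}, which follows a method of Hooley. It states that on RH
\[
\sum_{m\le x}\lambda_z(m)^2=x\sum_{q\le z}\frac{\mu^2(q)}{\varphi(q)}+O(x^{1/2+\eps}z^{1/2})\qquad(1\le z\le x).
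\]
By partial summation this gives the $k=0$ term of $\cM_U(0,z)$, with error $o(1)$.

For $k\ne0$, open both divisor sums and apply Poisson summation in $m$. The zero frequencies give $\int u_k$ times the mean value of the periodic function $\lambda_z(m)\lambda_z(m+k)$. That mean value is $\sum_{q\le z}\mu^2(q)c_q(k)/\varphi(q)^2$, so we obtain the rest of $\cM_U(0,z)$. Writing the two divisors as $gu,gv$ with $(u,v)=1$, and the shift as $gk$, the other frequencies give
\[
\sum_{g\le z}\frac1g\sum_{(u,v)=1}\frac{\rho_{gu}\rho_{gv}}{uv}\sum_{j,k\ne0}e\Big(-jk\frac{\overline u}v\Big)\int u_{gk}(x)e\Big(-\frac{jx}{guv}\Big)dx.
\]
Restrict to $u\sim D_1$ and $v\sim D_2$. With negligible error we may assume that $|k|\le hT^\eps/g$ and $|j|\le gD_1D_2T^\eps/X$, so that $|jk|\le D_1D_2T^{\eps-1}$. Fix $g$ and $x\asymp X$. The factor $u_{gk}(x)$ is $O(1/X)$ and now depends only on $k$. Partial summation in $j,u,v$ replaces $(uv)^{-1}e(-jx/guv)$ by a factor $O(T^\eps/D_1D_2)$, at the cost of restricting these variables to intervals. Finally, by \eqref{eq:weights},
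\[
\rho_{gu}=\frac{g\mu(g)}{\varphi(g)}\sum_{(l,g)=1}\frac{\mu^2(l)}{\varphi(l)}f_{gl}(u)1_{u\le z/(gl)}.
\]
Lemma \ref{lem:tri}, with $n=|jk|$, shows that the non-zero frequencies contribute $O(T^{\eps-\eta/2})$ in all.
\end{proof}

\section{Proof of Proposition \ref{prop:flat}}\label{sec:flat}

The polynomial $\mathcal R$ is slightly too long for the mean value theorem. We extract a prime factor to shorten it, much as Ramar\'e's identity is used in \cite{MR16}. To separate the two resulting factors we need crude bounds for higher moments. These come from ideas of Soundararajan \cite{So09} and Harper \cite{Ha13}; see also Rodgers \cite{Ro17} for tail bounds like Lemma \ref{lem:blocks}(b).

In this section implied constants and the constant $C$ are absolute, and $T\ge T_0(\delta)$. We write
\[
\|f\|_r^r=\frac1{3T}\int_{\sqrt T}^{3T}|f(t)|^r\,dt,
\]
and \emph{measure} refers to $dt/3T$ on this interval. All the estimates hold, with the same proofs, when the interval is translated by $O(L^3)$.

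The Fourier transform of a compactly supported Gevrey function of order $3/2$ is $O(\exp(-|\xi|^{1/2}))$. Applying this to $e^u\Phi_0(u)$, we find
\begin{equation}\label{eq:xi}
\mathcal R=\ell\int_{\mathbb R}\phi(\xi)\mathcal R_\xi\,d\xi,\qquad\phi(\xi)\ll\exp(-|\xi|^{1/2}),\qquad
\mathcal R_\xi(t)=\sum_n\frac{\omega(n)}{n^{1/2+it}}\sum_{dm=n}\mu(d)m^{-\nu},
\end{equation}
where $\nu=(1+i\xi)/\ell$. The range $|\xi|>L^3$ is negligible. Fix $|\xi|\le L^3$ and put $\Xi=2+|\xi|$.

Choose a smooth $\beta\ge0$, supported on $[1/2,2]$, with $\sum_{j\in\mathbb Z}\beta(2^ju)=1$ for $u>0$. For $j\ge0$ let $L_j=2^{1-j}L$ and
\[
P_j(t)=\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\,\frac{n^{-\nu}-1}{n^{1/2+it}}\,\beta\Big(\frac{\log n}{L_j}\Big),\qquad\sigma_j=\min(1,|\nu|L_j).
\]
We ignore those $j$ with $2L_j<\log2$, for which $P_j=0$. For $n\le T^2$, the coefficients of $\exp(\sum_jP_j)$ agree with those of $\zeta(s+\nu)/\zeta(s)$, where $s=1/2+it$.

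\begin{Lemma}\label{lem:blocks}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $2^j\ge4k$, then $\|P_j\|_{2k}\ll\sigma_j\sqrt k$.
\item[(b)] Outside a set of measure at most $(C/k)^k$, we have $P_j(t)\ll k$ for all $j$ with $2^j<4k$.
\item[(c)] For all $j$ and all $r\ge1$, we have $\|P_j\|_r\ll r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $x^k\le T$, the mean value theorem gives
\begin{equation}\label{eq:moments}
\Big\|\sum_{p\le x}a_pp^{-1/2-it}\Big\|_{2k}^{2k}\ll k!\Big(\sum_{p\le x}\frac{|a_p|^2}p\Big)^k.
\end{equation}
On the support of $P_j$ we have $|n^{-\nu}-1|\le2\sigma_j$, and proper prime powers contribute $O(\sigma_j)$ pointwise. This proves (a).

For (b), put $N_\Delta(t)=\sum_\gamma(1+\Delta^2(t-\gamma)^2)^{-1}$. The polynomial $P_j(t)$ is a difference of two sums
\[
\frac1{L_j}\sum_n\frac{\Lambda(n)}{n^{1/2+it'}}g\Big(\frac{\log n}{L_j}\Big),\qquad t'\in\{t,\ t+\xi/\ell\},
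\]
where $g(u)$ is $\beta(u)/u$ or $e^{-uL_j/\ell}\beta(u)/u$. Each derivative of $g$ is bounded uniformly. By the explicit formula and RH, such a sum equals
\[
-\sum_\gamma\int g(u)e^{i(\gamma-t')L_ju}\,du+O(1)\ll1+N_{L_j}(t').
\]
Here the pole contributes $O(1)$ by repeated integration by parts, as $t'\gg\sqrt T$. The bound is always $O(L)$, which settles the case $k>L$.

If $k\le L$, put $\Delta=L/2k$. Then $N_{L_j}\le N_\Delta$ whenever $2^j<4k$. We have
\[
\int_{-1}^1(1-|u|)^2e^{ixu}\,du=\frac{4(x-\sin x)}{x^3}\asymp\frac1{1+x^2},
\]
so the Guinand--Weil formula gives
\[
N_\Delta(t')\ll\frac L\Delta+\Big|\frac1\Delta\sum_{\log n\le\Delta}\frac{\Lambda(n)}{n^{1/2+it'}}\Big(1-\frac{\log n}\Delta\Big)^2\Big|.
\]
By \eqref{eq:moments} the last term has $L^{2k}$ norm $O(\sqrt k)$. It is therefore at most $k$ outside a set of measure $(C/k)^k$, and (b) follows.

Together, (a) and (b) show that for every $j$ and $k$ we have $P_j\ll k$ outside a set of measure $(C/k)^k$. This implies (c).
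\end{proof}

Let $E_N(x)=\sum_{l\le N}x^l/l!$. For a sequence $\mathbf a=(a_j)$ in $[0,1]$, put
\[
D_{\mathbf a}=\prod_jE_{2^{j+1}}(a_jP_j),\qquad\sigma(\mathbf a)=2+\sum_ja_j\sigma_j.
\]
Since $P_j$ is supported on $\log n\ge2^{-j}L$, the coefficients of $D_{\mathbf a}$ agree with those of $\exp(\sum a_jP_j)$ for $n\le T^2$.

\begin{Lemma}\label{lem:crude}
We have $\|D_{\mathbf a}\|_4\le\exp(O(\sigma(\mathbf a)^3))$.
\end{Lemma}

\begin{proof}
Let $k\ge\sigma(\mathbf a)^3$ be an integer. By Lemma \ref{lem:blocks}(a) and the inequalities of Minkowski and Markov, $\sum_{2^j\ge4k}a_j|P_j|\le k$ outside a set of measure $(Ck^{-1/3})^k$. The product of the corresponding factors of $D_{\mathbf a}$ is then at most $e^k$ in modulus. For the other factors we use Lemma \ref{lem:blocks}(b) and the bound $E_N(x)\le(ex/N)^N$, valid for $x\ge N$. Their product is at most
\[
\exp\Big(\sum_{2^j<4k}2^{j+1}\log(Ck/2^j)\Big)=e^{O(k)}
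\]
in modulus. So $|D_{\mathbf a}|\le e^{O(k)}$ outside a set of measure $(Ck^{-1/3})^k$. The lemma follows because $\sum_ke^{O(k)}k^{-k/3}\ll1$.
\end{proof}

For $\Delta\ge1$ and a fixed Gevrey cut-off $\Phi$, let $\cW_{\Phi,\Delta}$ be the operator which multiplies the $n$th coefficient of a Dirichlet series by $\Phi(\log(n/T)/\Delta)$. By Fourier inversion it is an average of translations. Hence
\begin{equation}\label{eq:window}
\|\cW_{\Phi,\Delta}D\|_r\ll1+\sup_{|x|\le L^3}\|D(\cdot+x)\|_r,
\end{equation}
provided that $|D|\le\exp(O(L\log L))$ on all of $\mathbb R$. This holds for each polynomial to which we apply \eqref{eq:window}, since $D_{\mathbf a}$ has $O(\log L)$ factors, each with coefficients of absolute sum $T^{O(1)}$.

Define $J$ by $16\ell\le L_J<32\ell$. Then $J\asymp\log(1/\delta)$ and $\sum_{j>J}\sigma_j\ll\log\Xi$. We use the telescoping identity
\begin{equation}\label{eq:telescope}
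\exp\Big(\sum_iP_i\Big)=\exp\Big(\sum_{i>J}P_i\Big)+\sum_{j=0}^J\int_0^1P_j\exp\Big(\sum_{i<j}P_i+\vartheta P_j+\sum_{i>J}P_i\Big)d\vartheta.
\end{equation}
Applying $\cW_{\Phi_1,\ell}$ to the left side gives $\mathcal R_\xi$. By Lemma \ref{lem:crude} and \eqref{eq:window}, the first term on the right contributes $\exp(O(\log^3\Xi))$ to $\|\mathcal R_\xi\|_2$.

Now fix $j\le J$ and $\vartheta$, and write the last exponential in \eqref{eq:telescope} as $\exp(\sum a_iP_i)=\sum b(n)n^{-1/2-it}$. In view of the supports of $P_j$ and $\Phi_1$, only those $n$ with
\[
\log(n/T)\in[-2\ell-2L_j,\ 4\ell-L_j/2]\subset[-3L_j,\ -L_j/4]
\]
are relevant. Fix a Gevrey cut-off $\Phi_2$, supported on $[-4,0]$ and equal to $1$ on $[-3,-1/4]$. We may then replace the exponential by $B=\cW_{\Phi_2,L_j}D_{\mathbf a}$, which has length at most $T$.

The function $b$ is multiplicative and $|b(n)|\le\tau(n)$. For $\log p\le L_J$ we have $|b(p)|\le\min(2,|\nu|\log p)$. For larger $p$ we have $|b(p)|^2\le1+3p^{-1/\ell}$, and $b(p)=0$ unless $\log p\ge2^{-j}L$. Therefore
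\[
\exp\Big(\sum_{p\le T}\frac{|b(p)|^2}p\Big)\ll2^j\Xi^4.
\]
Shiu's bound \cite{Sh80} gives $\sum_{n\le x}|b(n)|^2\ll(x/\log x)\exp(\sum_{p\le x}|b(p)|^2/p)$. So, by the mean value theorem,
\[
\|B\|_2^2\ll\sum_{Te^{-4L_j}\le n\le T}\frac{|b(n)|^2}n\ll\frac{L_j}L2^j\Xi^4\ll\Xi^4.
\]
(If $j<4$ we simply bound the sum by its Euler product.)

Put $r=\sigma(\mathbf a)^3$, so that $8\le r\ll(J+\log\Xi)^3$. Lemma \ref{lem:crude} and \eqref{eq:window} give $\|B\|_4\le e^{O(r)}$. By H\"older's inequality and Lemma \ref{lem:blocks}(c),
\[
\|P_jB\|_2\le\|P_j\|_r\|B\|_2^{1-4/r}\|B\|_4^{4/r}\ll(J+\log\Xi)^3\Xi^2.
\]
Applying \eqref{eq:window} once more and summing over $j$, we obtain $\|\mathcal R_\xi\|_2\ll J^4\exp(O(\log^3\Xi))$. Now \eqref{eq:xi} gives $\|\mathcal R\|_2\ll\ell J^4$, as required.\qed

\section{Proof of applications}\label{sec:appl}

Assume RH. Put $w(x)=\min(x,1/x)$ and $I(U)=\int_0^\infty U(x)\,dx/x$, so that $I(w^2)=1$. Let
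\[
Z_X(t)=2\sum_\gamma\frac{X^{i(\gamma-t)}}{1+(t-\gamma)^2},\qquad
\mathcal D_{a,W}(t)=\sum_{n\ge1}\frac{a(n)}{n^{1/2+it}}W\Big(\frac nX\Big),\qquad A_X=\mathcal D_{\Lambda,w}.
\]
Montgomery \cite{Mo73} proved that
\begin{equation}\label{eq:mont}
F_T(\alpha)=\frac1{TL}\int_0^T|Z_X(t)|^2\,dt+O\Big(\frac{L^2}T\Big),\qquad
Z_X(t)=-A_X(t)+O\Big(\frac{X^{1/2}}t+\frac{\log t}X\Big)\quad(t\ge2).
\end{equation}
Define $\langle f,g\rangle=T^{-1}\int\Psi(t/T)f(t)\overline{g(t)}\,dt$, and let $\|\cdot\|_\Psi$ be the associated norm. Since $Z_X(t)\ll L$ for $t\asymp T$, we have $\|Z_X\|_\Psi^2=\|A_X\|_\Psi^2+o(1)$.

\begin{Lemma}\label{lem:inner}
Let $a,b$ be real sequences which are $O((nT)^\eps)$ for $n\ge1$, with $b(n)\ll T$ for $n\le0$. Let each of $W_1,W_2$ be either $w$ or a fixed real function in $C_c^\infty(0,\infty)$. Then
\[
\langle\mathcal D_{a,W_1},\mathcal D_{b,W_2}\rangle=\cC_{W_1W_2}(a,b)+o(1).
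\]
\end{Lemma}

\begin{proof}
The left side is
\[
\sum_{m,n}\frac{a(m)b(n)}{\sqrt{mn}}W_1\Big(\frac mX\Big)W_2\Big(\frac nX\Big)K\Big(T\log\frac nm\Big).
\]
Put $n=m+k$. On both sides the terms with $|k|>mT^{\eps-1}$ are negligible, and the terms with $k=0$ agree. In the others $K(T\log(n/m))=K(Tk/m)+O(T^{\eps-1})$ and
\[
n^{-1/2}W_2(n/X)=m^{-1/2}\big(W_2(m/X)+O(T^{\eps-1}w(m/X))\big).
\]
The total error is $\ll T^{\eps-2}\sum_mm^\eps w(m/X)^2\ll XT^{\eps-2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:RH}]
For Theorem \ref{thm:RH} take $y=hT^\eta$ and $z=T^{1/2-\eta}$. For Theorem \ref{thm:main} take $y=0$ and
\[
z=T^{-\eta}\min\{X^\theta,\ \max(T^{4/7},X^{1/2}),\ T/h\}.
\]
In each case the asserted bound is $\log(z/h)/L+\eta-\eps$. As $F_T\ge0$ and $\eta$ will be small, we may assume that $z\ge hT^\eta$.

By \eqref{eq:poisson}, the sum $\sum_kc_q(k)K(k/H)$ vanishes for $q\le\pi H$ and always lies in $[0,2q]$. By M\"obius inversion it equals $K(0)\varphi(q)+O(H\tau(q))$. Using the first two facts for $q\le hT^\eta$ and the third for larger $q$, we find for $U\in C_c^\infty(0,\infty)$ and large $T$ that
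\begin{equation}\label{eq:mainterm}
\cM_U(y,z)=K(0)I(U)\log(z/h)+O_{U,\Psi}(\eta L).
\end{equation}

Take $\Psi$ supported in $(0,1)$. Let $V$ be real and smooth, with compact support in $(0,1)\cup(1,\infty)$, so that $wV$ is smooth too. Put $B=\mathcal D_{\lambda_{y,z},V}$. As in \cite{Go95,GGOS00}, we use the inequality $\|A_X-B\|_\Psi^2\ge0$. By \eqref{eq:mont}, Lemma \ref{lem:inner}, and Propositions \ref{prop:cross} and \ref{prop:self},
\[
LF_T(\alpha)+o(1)\ge2\Re\langle A_X,B\rangle-\|B\|_\Psi^2=2\cM_{wV}(y,z)-\cM_{V^2}(y,z)+o(1).
\]
With \eqref{eq:mainterm} this gives
\[
F_T(\alpha)\ge K(0)\big(1-I((w-V)^2)\big)\frac{\log(z/h)}L-O_{V,\Psi}(\eta).
\]
Choose $\Psi$ with $K(0)$ close to $1$, then $V$ with $I((w-V)^2)$ close to $0$, and finally $\eta$ small.
\end{proof}

For Theorem \ref{thm:cont} we use the notation \eqref{eq:flat}, and put $\mathcal R^X=\mathcal D_{\omega\Lambda^\flat,w}$.

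\begin{Lemma}\label{lem:sharp}
Assume $AP(1-5\delta)$. For $1\le\alpha\le1+\delta$,
\[
\|A_X\|_\Psi^2=K(0)L+\langle A_X,\mathcal R^X\rangle+O_{\Psi,\delta}(1).
\]
\end{Lemma}

\begin{proof}
Let $G(u)=u-\ell\Phi_0(u/\ell)$ for $u\ge0$, and $G(u)=0$ for $u<0$. Then $G$ is smooth, vanishes for $u\le10\ell$, and equals $u$ for $u\ge11\ell$. We have
\[
\Lambda=(1-\omega)\Lambda+\omega\Lambda^\sharp+\omega\Lambda^\flat,\qquad\Lambda^\sharp(n)=\sum_{d\mid n}\mu(d)G\Big(\log\frac nd\Big).
\]
We apply Lemma \ref{lem:inner} to the first two parts, extended by zero to $n\le0$. The first gives
\[
\cC_{w^2}(\Lambda,(1-\omega)\Lambda)\ll T^{-1}+T^\eps\sum_{m\notin[2T^{1-\delta},\,T^{1+3\delta}/2]}\frac{w(m/X)^2}{m^{1-\eps}}\Big(1+\frac mT\Big)\ll T^{\eps-\delta}.
\]
In the second we replace $m+k$ by $m$ in the smooth factors, as in Lemma \ref{lem:inner}. This leaves
\[
\sum_k\sum_d\mu(d)\sum_{m\equiv-k\bmod d}\frac{\Lambda(m)}mw\Big(\frac mX\Big)^2\omega(m)G\Big(\log\frac md\Big)K\Big(\frac{Tk}m\Big)+o(1).
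\]
If $m\sim Y$, then $T^{1-2\delta}\ll Y\le T^{1+4\delta}$ and $d\ll YT^{-10\delta}\le Y^{1-9\delta}$. So $AP(1-5\delta)$ applies. By partial summation, the error it produces in this range of $m$ is
\[
\ll T^\eps\Big(1+\frac YT\Big)\sum_{d\ll YT^{-10\delta}}(Yd)^{-1/2}\ll T^{\eps-\delta}.
\]
The main term is
\begin{equation}\label{eq:sharpmain}
\int_0^\infty w\Big(\frac xX\Big)^2\omega(x)\sum_kK\Big(\frac{Tk}x\Big)\sum_{(d,k)=1}\frac{\mu(d)}{\varphi(d)}G\Big(\log\frac xd\Big)\frac{dx}x.
\end{equation}

For $k=0$ the sum over $d$ is $\log x$. For $k\ne0$, comparing Euler products gives
\[
\sum_{(d,k)=1}\frac{\mu(d)}{\varphi(d)d^s}=\frac{H_k(s)}{\zeta(1+s)},
\]
where $H_k$ is holomorphic and $O(|k|^\eps)$ in $\Re s\ge-1/2$. The value $H_k(0)$ is the singular series $\mathfrak S(k)$ for prime pairs. Moving the contour, RH yields
\[
\sum_{\substack{d\le D\\(d,k)=1}}\frac{\mu(d)}{\varphi(d)}\log\frac Dd=\mathfrak S(k)+O(|k|^\eps D^{\eps-1/2}).
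\]
Now $G(u)=\int_{10\ell}^{11\ell}G''(r)\max(u-r,0)\,dr$, with $\int G''=1$ and $\int|G''|\ll1$. We take $D=xe^{-r}\ge T^{1-13\delta}$, and find that the sum over $d$ in \eqref{eq:sharpmain} is $\mathfrak S(k)+O(|k|^\eps T^{-1/3})$. These errors contribute $o(1)$.

We use the known estimate (see \cite{MS04})
\[
S(u):=\sum_{1\le k\le u}(u-k)\mathfrak S(k)=\tfrac12u^2-\tfrac12u\log^+u+O(u)\qquad(u>0).
\]
Let $K_0(u)=K(u)+K(-u)$. Then $\int_0^\infty uK_0''(u)\,du=2K(0)$ and $\int_0^\infty u^2K_0''(u)\,du=4\pi\Psi(0)=0$. Hence, for every $H>0$,
\[
\sum_{k\ne0}\mathfrak S(k)K\Big(\frac kH\Big)=\frac1H\int_0^\infty S(Hu)K_0''(u)\,du=-K(0)\log^+H+O(1).
\]
The sum over $k$ in \eqref{eq:sharpmain} is therefore $K(0)\min(\log x,L)+O(1)$. Since $X\ge T$ and $I(w^2)=1$, the integral is $K(0)L+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Put $r(\alpha)=L^{-1/2}\|\mathcal R^X\|_\Psi$. Lemma \ref{lem:sharp} and Cauchy--Schwarz give first $L^{-1/2}\|A_X\|_\Psi\le2+r(\alpha)$, and then
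\begin{equation}\label{eq:two}
\big|L^{-1}\|A_X\|_\Psi^2-K(0)\big|\le2r(\alpha)+r(\alpha)^2+o(1).
\end{equation}
We have $\mathcal R^X(t)=\pi^{-1}\int\mathcal R(t+u)X^{iu}(1+u^2)^{-1}du$. So, by Plancherel's theorem,
\[
\int_0^\infty|\mathcal R^X(t)|^2\frac{dX}X=\frac2\pi\int_{\mathbb R}\frac{|\mathcal R(t+u)|^2}{(1+u^2)^2}\,du.
\]
Integrate this against $T^{-1}\Psi(t/T)$. If $t+u\notin[\sqrt T,3T]$ then $|u|\gg_\Psi T$, and the trivial bound $|\mathcal R|^2\ll T^2$ shows that this range contributes $o(1)$. Proposition \ref{prop:flat} now gives
\[
\int_1^{1+\delta}r(\alpha)^2\,d\alpha\ll\delta^2\log^8(1/\delta)+o(1).
\]
By \eqref{eq:two} and Cauchy--Schwarz,
\begin{equation}\label{eq:smoothfinal}
\limsup_{T\to\infty}\int_1^{1+\delta}\big|L^{-1}\|A_X\|_\Psi^2-K(0)\big|\,d\alpha\ll\delta^{3/2}\log^4(1/\delta),
\end{equation}
where the implied constant does not depend on $\Psi$.

It remains to remove $\Psi$. Given a small $\kappa>0$, choose admissible $\Psi_\pm$ with $\Psi_-\le1_{[0,1]}\le\Psi_++1_{[0,\kappa]}$ and $|\int\Psi_\pm-1|\le\kappa$. The first formula of \eqref{eq:mont} holds for all $X\ge1$. Applying it at heights $T$ and $\kappa T$, we get
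\[
\frac{\|A_X\|_{\Psi_-}^2}L-o(1)\le F_T(\alpha)\le\frac{\|A_X\|_{\Psi_+}^2}L+\kappa F_{\kappa T}\Big(\frac{\alpha L}{\log\kappa T}\Big)+o(1).
\]
On RH one has $\int_1^2F_T(\alpha)\,d\alpha\ll1$ (see \cite{CCCM22}), so the term involving $F_{\kappa T}$ has integral $O(\kappa)$. The theorem follows from \eqref{eq:smoothfinal} on letting $\kappa\to0$.
\end{proof}

\section{Comparison with the alternative hypothesis}\label{sec:compare}

Under the Alternative Hypothesis one would have $F_T(\alpha)\to2-\alpha$ for $1<\alpha<2$. As is explained in \cite[Section 5]{Wa21}, this is the natural target for lower bounds of the present kind. We do not reach it, and we obtain no positive lower bound for $\alpha\ge3/2$.

The pointwise method gives $\log(z/h)/L$, so the bound $2-\alpha$ corresponds to $z=T$. For $\alpha\ge4/3$ the only restriction left is $z<T/h$, which arises from summing the errors in $AP(\theta)$ in absolute value over $k$. For $\alpha<4/3$ and $\theta\ge4/7$ the restriction comes instead from Proposition \ref{prop:self}. Extending that result to $z\le T^{1-\eta}/h$ would give $3-2\alpha$ on all of $[1,3/2]$, under $AP(1)$.

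Theorem \ref{thm:cont} avoids this second restriction, because it needs only an upper bound for $\mathcal R$. The price is the average over $\alpha$, and the theorem gives nothing at an individual point. It is also consistent with the Alternative Hypothesis, under which the mean in question would be $\delta/2$.

\end{document}
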